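\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sig}{\Sigma_2^P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Small Realizations of Cycle Patterns and Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted digraph assigns a sign to each of its cycles, and a linear inequality defines a Boolean threshold function. In both settings we study the search for the smallest integer weights with the same effect. We prove that both problems are $\Sig$-complete. For cycle patterns this was conjectured by Loho, Maat and Skomra.

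We also locate the approximation factor at which this hardness ends. For a threshold function in $n$ variables, the smallest maximum weight, total weight and quota are $\Sig$-hard to approximate within $n^{1-\eps}$, for every $\eps>0$. The factor $n$ is achievable in polynomial time with an NP oracle. The same transition occurs for weight reductions that preserve the negative cycles of a mean payoff game. Finally, it is $\Sig$-hard to tell whether a cycle pattern on $m$ edges can be realized with weights in $\{-1,0,1\}$ or needs weights of size $m^{1-\eps}$, even if a realization is given in unary.
\end{abstract}

\section{Introduction}

Integer weights often matter only through the signs of certain sums. In a weighted digraph, the signs of the cycle weights form the \emph{cycle pattern}, introduced by Loho, Maat and Skomra~\cite{LMS}. For an inequality $w\cdot z\ge\theta$ in $0/1$ variables, the set of solutions is a \emph{threshold function}, also studied as a weighted voting game or a knapsack constraint. Many weight vectors describe the same object, and it is natural to ask for a smallest one. For threshold functions this question goes back to the early work on threshold logic~\cite{Muroga}. For cycle patterns it is the \emph{bounded realization problem}, which is shown to lie in $\Sig$ and conjectured to be $\Sig$-complete in \cite[Section~3.2]{LMS}.

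We determine the complexity of both problems. Our main result is that the smallest weights of a threshold function in $n$ variables are $\Sig$-hard to approximate within a factor $n^{1-\eps}$ (Theorem~\ref{thm:threshold}). This holds whether one minimizes the largest weight, the total weight or the quota. Rounding a linear program achieves the factor $n$ in polynomial time with an NP oracle (Proposition~\ref{prop:approx}). So the exponent is optimal unless the polynomial hierarchy collapses. Under the same assumption, no method that solves polynomially many integer programs of polynomial size can improve this rounding by a power of $n$.

The difficulty in proving such a result is that every weight may be changed, including the weights of the gadgets in the reduction. A threshold function imposes no equations on its weights. At a small cost, one can move any few weights by one unit and thereby disable the gadgets they belong to. We therefore start from a problem that tolerates almost linearly many such faults. It asks how many variables of a sparse system $Ay=0$ must be set to zero to destroy all nonzero $0/1$ solutions (Theorem~\ref{thm:blocking}). We then build a threshold function whose smallest weights are proportional to this number, up to absolute constants.

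\subsection{Small weights for games on graphs}

The winning regions of a mean payoff game depend only on which cycles are negative \cite[Section~4.1]{LMS}. Hence one may replace the weights by any others with the same negative cycles before running a pseudopolynomial algorithm. Loho, Maat and Skomra show that some cycle patterns have only exponentially large realizations, and they suggest the size of a smallest realization as a measure of how hard a game is.

We show that this measure is $\Sig$-hard to approximate within $m^{1-\eps}$, where $m$ is the number of edges. This holds already for planar graphs in which one edge lies on all cycles (Theorem~\ref{thm:cycles}), and it proves the conjecture. On general graphs, even recognizing the patterns that have a realization in $\{-1,0,1\}$ is $\Sig$-complete, with the input written in unary (Theorem~\ref{thm:unit}).

Finding the best weights is thus far harder than solving the game, under the usual assumptions. The latter problem is in $\mathrm{NP}\cap\mathrm{coNP}$, and a recent unrefereed preprint gives a strongly polynomial algorithm for it \cite{OpenAI}; see also \cite{Comin,Fearnley}. Our proofs do not use that algorithm.

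\subsection{Related work}

Threshold functions in $n$ variables can require weights $2^{\Theta(n\log n)}$, and such weights always suffice \cite{Hastad,Muroga}. Frank and Tardos~\cite{FT} find equivalent weights with polynomially many bits in polynomial time. Minimum weights are studied as coefficient reduction in integer programming~\cite{BHW}, and as minimum integer representations in voting theory \cite{FK,Kurz}, where they are computed by integer programs with up to exponentially many constraints. Testing whether two given weight vectors are equivalent is coNP-complete, for voting games~\cite{EGGW} and for cycle patterns~\cite{LMS}. We are not aware of an earlier proof that either minimization problem is $\Sig$-hard, even without approximation.

The closest earlier technique is that of Umans~\cite{Umans}, sharpened by Ta-Shma, Umans and Zuckerman~\cite{TUZ}. They prove $\Sig$-hardness of approximation for problems such as succinct set cover. From them we take the idea of using an unbalanced bipartite graph to ensure that a small set encodes few truth assignments. Our graphs are the expanders of Guruswami, Umans and Vadhan~\cite{GUV}. In succinct set cover the optimizer cannot interfere with the formulas that describe the sets, whereas here it can. To cope with this we distribute the verification over a network, and route through random intermediate nodes as Valiant and Brebner do~\cite{VB}. Giving up a number of terminals proportional to the number of faults is an idea from fault-tolerant routing~\cite{LM}.

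\subsection{Outline of the paper}

Section~\ref{sec:small} defines the problems and gives the approximation algorithm. Section~\ref{sec:blocking} proves the hardness result for sparse linear systems. Section~\ref{sec:complexity} transfers it to threshold functions and cycle patterns, and Section~\ref{sec:discussion} describes what remains open.

\section{Small realizations}\label{sec:small}

\subsection{Basics}

We write $[n]=\{1,\dots,n\}$ and identify sets with their characteristic vectors. Numbers are written in binary unless stated otherwise.

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges, and let $w\in\ZZ^E$. All cycles and paths are simple and directed. The \emph{cycle pattern} of $w$ maps each cycle $C$ to the sign of $w(C)=\sum_{e\in C}w(e)$. A \emph{realization} of this pattern is a vector $w'\in\ZZ^E$ with the same pattern. We let $\mu(G,w)$ be the least value of $\|w'\|_\infty$ over all realizations. We let $\mu^-(G,w)\le\mu(G,w)$ be the least value over all $w'\in\ZZ^E$ that have the same negative cycles as $w$.

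\begin{definition}[Bounded realization problem \cite{LMS}]
Given $G$, $w$ and an integer $k$, is $\mu(G,w)\le k$?
\end{definition}

A \emph{representation} of $f\colon\{0,1\}^n\to\{0,1\}$ is a pair $(w,\theta)\in\ZZ^n\times\ZZ$ such that $f(z)=1$ exactly when $w\cdot z\ge\theta$. A \emph{threshold function} is a function that has a representation; we only consider nonconstant ones. Let $\mu_\infty(f)$ and $\mu_1(f)$ be the least values of $\|w\|_\infty$ and $\|w\|_1$ over all representations.

If $f$ is monotone, then negative weights can be replaced by zero, and we let $\mu_q(f)$ be the least \emph{quota} $\theta$ of a representation with $w\ge0$. Weights above $\theta$ can be lowered to $\theta$, and $1\le\theta\le\|w\|_1$. Hence
\begin{equation}\label{eq:measures}
\mu_\infty(f)\le\mu_q(f)\le\mu_1(f).
\end{equation}

\begin{definition}[Minimum representation problem]
Fix one of the measures $\mu_\infty$, $\mu_q$, $\mu_1$. Given a representation of $f$ with nonnegative weights and an integer $k$, is this measure of $f$ at most $k$?
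\end{definition}

All these problems are in $\Sig$: guess the new weights, and compare them with the old ones on every cycle or every point. We reduce from the $\Sig$-complete problem $\exists\forall$SAT~\cite{Wrathall}, which asks whether a sentence $\exists\xi\,\forall\eta\ \phi(\xi,\eta)$ with a Boolean formula $\phi$ is true. It is \emph{$\Sig$-hard to distinguish} one property from another if a polynomial-time algorithm maps true sentences to instances with the first property, and false sentences to instances with the second.

\subsection{Approximation with an NP oracle}

The following rounding argument is standard. It shows what a hardness result can at best achieve.

\begin{proposition}\label{prop:approx}
In polynomial time with an NP oracle, one can find weights within a factor $n$ of the optimum for each of $\mu_\infty$, $\mu_q$, $\mu_1$ and $\mu^-$. The same holds for $\mu$ if there are no cycles of weight zero.
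\end{proposition}

\begin{proof}
In the linear programs below, finding a violated constraint is an NP search problem. So they can be solved with the oracle, by the equivalence of separation and optimization~\cite{GLS}.

For $\mu^-$, minimize $\|x\|_\infty$ over real $x$, subject to $x(C)\le-1$ on the negative cycles and $x(C)\ge0$ on the others. The optimum is at most $\mu^-$. Round the entries of $nx$ up. This increases the weight of each cycle by less than $n$, so the negative cycles stay the same, and the norm is at most $n\mu^-$. For $\mu$, require $x(C)\ge1$ on the positive cycles and round in the same way.

For a threshold function, minimize the chosen measure subject to $x\cdot z\ge\theta$ for $f(z)=1$ and $x\cdot z'\le\theta-1$ for $f(z')=0$. For the quota, also require $x\ge0$. Let $w'$ be $nx$ rounded towards zero. Then $w'\cdot(z-z')>n-n=0$ for all such $z,z'$. Hence $w'$ represents $f$ together with $\theta'=1+\max\{w'\cdot z' : f(z')=0\}$, which the oracle finds by binary search. Both norms of $w'$ are at most $n$ times those of $x$. If $x\ge0$, then $\theta'\le1+n(\theta-1)\le n\theta$.
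\end{proof}

\section{Blocking the solutions of a sparse system}\label{sec:blocking}

Call $A\in\{-1,0,1\}^{p\times N}$ \emph{sparse} if each row has between one and five nonzero entries and each column has at most three. In particular $p\le3N$. A \emph{solution} is a vector $y\in\{0,1\}^N$ with $Ay=0$.

\begin{definition}[Blocking number]
A set $X\subseteq[N]$ is \emph{blocking} if it meets the support of every nonzero solution. The least size of a blocking set is denoted by $\beta(A)$.
\end{definition}

\begin{theorem}\label{thm:blocking}
For every $\eps>0$, there is a polynomial-time algorithm that maps an instance of $\exists\forall$SAT to a sparse matrix $A$ with $N$ columns and an integer $1\le s\le N^\eps$, such that
\[
\beta(A)\le s\ \text{ if the instance is true},\qquad
\beta(A)\ge N^{1-\eps}\ \text{ if it is false}.
\]
Moreover, $N$ can be made larger than any given constant.
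\end{theorem}

The solutions will describe partial binary trees of assignments to $\xi$, laid out in a network. A branch may stop at one of a few nodes that depend on the assignment so far. Otherwise it must split, and a complete assignment must be refuted. If some assignment cannot be refuted, then it suffices to block the stopping places of its prefixes. If all assignments can be refuted, then we can lay out a tree around any moderate number of blocked nodes.

\subsection{The network}

We use the following special case of \cite[Theorem~1.3]{GUV}, obtained with error parameter $1/2$. For a set $Z$, write $\Gamma(Z)=\bigcup_{z\in Z}\Gamma(z)$.

\begin{theorem}[Guruswami, Umans and Vadhan]\label{thm:guv}
For every $\alpha>0$ there is a constant $c$ with the following property. For all $r\ge2$ and $2\le K\le2^r$, there are $M\le r^cK^{1+\alpha}$ and sets $\Gamma(z)\subseteq[M]$ of size at most $r^c$, for $z\in\{0,1\}^r$, such that $|\Gamma(Z)|\ge|Z|$ whenever $|Z|\le K$. The set $\Gamma(z)$ is computable in time $r^c$.
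\end{theorem}

We may assume that $\eps<1$ is rational. Let $\alpha=\eps/2$, and let $c$ be the constant above. Let $t>c/\alpha^2$ be an integer that depends only on $\eps$; we fix it at the end of the section. By adding unused variables, we may assume that $\xi,\eta\in\{0,1\}^r$, that $\phi$ has length at most $r$, and that $r$ is sufficiently large in terms of $\eps$ and $t$. Put
\[
W=r^t,\qquad \kappa=\lfloor W^{1-\alpha}\rfloor,\qquad K=16\kappa .
\]
Then $K\le2^r$, $24\kappa\le W$, and $r^cK^{1+\alpha}\le256\,r^cW^{1-\alpha^2}\le W$. So we can regard the sets $\Gamma(z)$ of Theorem~\ref{thm:guv} as subsets of $[r]^t$. For a string $z$ of length less than $r$, we define $\Gamma(z)$ by padding $z$ with zeros.

The network has layers $0,1,\dots,2tr$, each a copy of $[r]^t$. A node of layer $i-1$ has an edge to each of the $r$ nodes of layer $i$ that agree with it outside coordinate $j$, where $j\in[t]$ and $j\equiv i\pmod t$. The part from layer $it$ to layer $(i+1)t$ is a \emph{block}. Each coordinate is reset once in a block, which gives the following property.

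\begin{itemize}
\item[(P)] A block has exactly one path from each node $u$ of its first layer to each node $v$ of its last layer. A node $j$ steps into the block lies on this path exactly when $u$ belongs to a certain set of $r^j$ nodes and $v$ belongs to a certain set of $r^{t-j}$ nodes. In particular, it lies on $W$ of these paths.
\end{itemize}

We call layer $2t\ell$ \emph{checkpoint $\ell$}. The \emph{exits} of a binary string $z$ of length $\ell\le r$ are the nodes of checkpoint $\ell$ that lie in $\Gamma(z)$.

A \emph{configuration} gives each node a list of at most $r$ entries. In layer $i$, an entry is a pair $(z,\eta)$, where $z$ is a binary string of length $\lceil i/(2t)\rceil$ and $\eta\in\{0,1\}^r$. We say that the node \emph{holds} $z$. A configuration is \emph{valid} if every entry $(z,\eta)$, at a node $v$ of layer $i$, satisfies the following rules. A string counts as a prefix of itself.
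\begin{itemize}
\item[(R1)] If $i>0$, then an in-neighbor of $v$ holds a prefix of $z$.
\item[(R2)] If $v$ is not an exit of $z$ and $i<2tr$, then every string of length $\lceil(i+1)/(2t)\rceil$ with prefix $z$ is held by some out-neighbor of $v$.
\item[(R3)] If $v$ is not an exit of $z$ and $i=2tr$, then $\phi(z,\eta)$ is false.
\end{itemize}
Thus (R2) asks for both $z0$ and $z1$ at a checkpoint, and for $z$ itself elsewhere.

\subsection{Valid configurations}

\begin{lemma}\label{lem:true}
If the sentence is true, then there is a set of at most $(r+1)r^c$ nodes such that every valid configuration with at least one entry has an entry at one of them.
\end{lemma}

\begin{proof}
Choose $\xi$ such that $\phi(\xi,\eta)$ holds for all $\eta$, and take the exits of all prefixes of $\xi$. If a valid configuration has an entry, then by (R1) a node of layer $0$ holds the empty string. Suppose that no prefix of $\xi$ is held by one of its exits. By (R2), every layer then holds a prefix of $\xi$. So the last layer holds $\xi$ at a node that is not an exit, contradicting (R3).
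\end{proof}

\begin{lemma}\label{lem:false}
If the sentence is false, then for every set $F$ of at most $\kappa$ nodes there is a valid configuration that has at least one entry and has no entry in $F$.
\end{lemma}

\begin{proof}
A checkpoint node is an endpoint of $W$ paths across each of the one or two blocks next to it. Call it \emph{bad} if, for one of these blocks, more than $W/4$ of these paths meet $F$. Otherwise call it \emph{good}. By (P), at most $\kappa W$ paths across a block meet $F$. Hence each checkpoint has at most $8\kappa$ bad nodes. Good nodes are not in $F$.

\emph{Placing strings at the checkpoints.} We construct sets $Z_\ell\subseteq\{0,1\}^\ell$ of size at most $16\kappa$, where $Z_0$ consists of the empty string. Suppose that $Z_\ell$ is given. By Theorem~\ref{thm:guv}, the strings of any subset $Z\subseteq Z_\ell$ have at least $|Z|-8\kappa$ good exits in total. By the deficiency form of Hall's theorem, all but at most $8\kappa$ strings of $Z_\ell$ can be matched to distinct good exits of their own. Place them there. Place the unmatched strings at further distinct good nodes of checkpoint $\ell$, which is possible since $W\ge24\kappa$.

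If $\ell<r$, let $Z_{\ell+1}$ consist of $z0$ and $z1$ for all unmatched $z$. If $\ell=r$, give each unmatched $z$ an $\eta$ for which $\phi(z,\eta)$ is false. All other entries get $\eta=0$.

\emph{Routing between the checkpoints.} Consider a string in $Z_{\ell+1}$ placed at $v$, whose prefix in $Z_\ell$ is placed at $u$. Each node of the middle layer $2t\ell+t$ determines a path from $u$ to $v$. Since $u$ and $v$ are good, at least $W/2$ of these paths avoid $F$. Choose one of those uniformly at random, independently for each string, and add the string to the lists of its interior nodes. Now (R1)--(R3) hold and $F$ has no entries. It remains to bound the lengths of the lists.

Consider a node $j$ steps into the first of the two blocks, where $1\le j\le t$. At most two strings start from each node $u$. So by (P), at most $2r^j$ strings can pass through our node, each with probability at most $r^{t-j}/(W/2)=2r^{-j}$. Similarly, at most $r^{t-j}$ strings can pass through a node $j$ steps into the second block, each with probability at most $2r^{j-t}$. In both cases the length of the list is a sum of independent indicator variables, with total mean at most $4$. It is at least $r$ with probability at most $4^r/r!$. The number of nodes is polynomial in $r$, so for large $r$ some choice of paths keeps all lists shorter than $r$.
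\end{proof}

\subsection{From configurations to equations}

We now express validity by linear equations. The auxiliary variables must vanish wherever the network is empty, so that blocking one of them affects only a few nodes.

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
Encode each list by $r$ slots of $2r+1$ bits. The first bit of a slot says whether it contains an entry, and all unused bits are zero. For a node $v$, let $E_v$ be the Boolean function of the bits of $v$ and its at most $2r$ neighbors that detects an incorrect encoding at $v$ or an entry of $v$ violating a rule. Note that $E_v$ vanishes on the zero input.

We can construct a circuit for $E_v$ with $r^{O(1)}$ binary AND and XOR gates and the constant $1$. The exponent depends on $\eps$ but not on $t$, since the name of a node has fewer than $r$ bits. Replace the constant $1$ by the OR of all inputs, computed with AND and XOR gates. The circuit still computes $E_v$, and now all its gates vanish on the zero input.

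Take one variable for each bit of each node. For a gate with inputs $g,h$, add variables $b,d,d'$ and the equations
\[
g+h-b-d-d'=0,\qquad d-d'=0 .
\]
For given $g,h\in\{0,1\}$, their only $0/1$ solution is $b=g\oplus h$ and $d=d'=g\wedge h$. Use $b$ or $d$ as the value of the gate. Add an equation setting the output of each circuit to zero. Finally, give each occurrence of a variable its own copy, and link consecutive copies by an equation. This yields a sparse matrix $A$.

The solutions of $A$ correspond to the encodings of valid configurations, and the zero solution corresponds to the configuration without entries. Each variable belongs to a node $v$, as a copy of one of its bits or of a variable of its circuit. It vanishes whenever $v$ and its neighbors have no entries.

There is a constant $c_1$, independent of $t$, such that $W\le N\le r^{c_1}W$ and $r(r+1)r^c\le r^{c_1}$ for large $r$. We take $c_1$ to be an integer and put $s=r^{c_1}$. If the sentence is true, take one copy of the first bit of each slot of each node from Lemma~\ref{lem:true}. This is a blocking set of size at most $s$.

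Suppose the sentence is false, and let $X$ be a set of at most $\kappa/(2r+1)$ variables. Apply Lemma~\ref{lem:false} to the nodes that these variables belong to, together with their neighbors. We obtain a nonzero solution that vanishes on $X$. Hence $\beta(A)>\kappa/(2r+1)\ge W^{1-\alpha}/r^2$.

Now fix $t>c/\alpha^2$ such that also $t\alpha\ge c_1+2$. Then $s\le W^\alpha\le N^\eps$, and
\[
W^{1-\alpha}/r^2\ge r^{c_1}W^{1-\eps}\ge N^{1-\eps}.
\]
Since $t$ is a constant, the construction takes polynomial time.
\end{proof}

\section{Complexity of finding small weights}\label{sec:complexity}

\subsection{Threshold functions}

\begin{lemma}\label{lem:transfer}
Given a sparse matrix $A$ with $N$ columns, one can compute in polynomial time an integer $L$ and a representation, with nonnegative weights, of a threshold function $f$ in $\Theta(N)$ variables such that
\[
\frac{L}{26}\,\beta(A)\ \le\ \mu_\infty(f)\ \le\ \mu_1(f)\ \le\ 13L\,(\beta(A)+1).
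\]
\end{lemma}

\begin{proof}
Number the rows of $A$ by $0,\dots,p-1$, and put $\Lambda=6^p$. Let $\ell$ be the least positive integer with $(2p+2\ell+4)\Lambda\le2^\ell$, and put $L=2^\ell$. Note that $\ell=O(N)$.

\emph{The variables.} One variable $\sigma$ serves as a switch. Every other variable has an integer \emph{size}, and $a$ denotes the vector of sizes. A \emph{pair of value $d$} consists of two variables of sizes $\Lambda+d$ and $\Lambda$. We take
\begin{itemize}
\item a \emph{column variable} of size $\sum_iA_{ij}6^i$, for each $j\in[N]$;
\item a \emph{row pair} of value $6^i$, for each $0\le i<p$;
\item a \emph{ruler pair} of value $2^i$, for each $0\le i\le\ell$;
\item a \emph{filler pair} of value $2^i$, for each $0\le i\le\ell+1$.
\end{itemize}
We call the variables of the first three kinds \emph{inner}. The absolute sizes of the column variables sum to less than $\Lambda$. Those of all inner variables sum to at most $(2p+2\ell+4)\Lambda+2L\le3L$, and those of the filler variables to at most $5L$. Put $T=(\ell+2)\Lambda+3L\le4L$. For a set $Z$ of variables other than $\sigma$, define
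\begin{align*}
f(Z)=1&\iff a(Z)\ge T,\\
f(Z\cup\{\sigma\})=1&\iff a(Z)\ge0\text{ and }Z\ne\emptyset .
\end{align*}

A set of size zero contains only column variables. A set $y\in\{0,1\}^N$ of column variables has size $\sum_i(Ay)_i6^i$, where $|(Ay)_i|\le5$. Therefore the sets of size zero are exactly the solutions of $A$.

\emph{The upper bound.} Let $X$ be a blocking set and $u=|X|+1$. Give each variable other than $\sigma$ the weight $u$ times its size, and add $1$ to the column variables in $X$. Give $\sigma$ the weight $uT-1$, and take the threshold $uT$. A set $Z$ has weight $u\,a(Z)+|Z\cap X|$, where $0\le|Z\cap X|<u$. This is at least $uT$ exactly when $a(Z)\ge T$. It is at least $1$ exactly when $a(Z)>0$, or when $Z$ is a solution that meets $X$, that is, a nonzero solution.

So this is a representation of $f$, and the absolute values of its weights sum to at most $8uL+|X|+4uL\le13uL$. A smallest blocking set gives the upper bound. The choice $X=[N]$ gives a representation that we can compute.

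\emph{The lower bound.} Let $(w,\theta)$ be any representation of $f$. We first claim that every vector $z$ with entries in $\{-1,0,1\}$, supported on the inner variables, satisfies
\begin{equation}\label{eq:order}
a\cdot z>0\ \Longrightarrow\ w\cdot z>0 .
\end{equation}
Let $Z^+$ and $Z^-$ be the sets on which $z$ is $1$ and $-1$. We have $0\le3L-a(Z^+)<4L$. Choosing one variable from each filler pair gives every size from $(\ell+2)\Lambda$ to $(\ell+2)\Lambda+4L-1$. So there is a set $H$ of filler variables with $a(Z^+\cup H)=T$. If $a\cdot z>0$, then $f(Z^+\cup H)=1$ and $f(Z^-\cup H)=0$, which proves \eqref{eq:order}.

For each pair, consider the vector that is $1$ on its larger variable and $-1$ on its smaller one. Call it $b_i$ for the row pair of value $6^i$, and $c_i$ for the ruler pair of value $2^i$. Let $e_j$ be the unit vector of column variable $j$, and define
\[
\rho_j=e_j-\sum_iA_{ij}b_i,\qquad x_j=w\cdot\rho_j\in\ZZ .
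\]
Then $a\cdot\rho_j=0$. For a nonzero solution $y$, we have $\sum_jy_j\rho_j=\sum_jy_je_j$, so $x\cdot y$ is the weight of the set $y$. This weight is positive, because $f(y\cup\{\sigma\})=1$ and $f(\{\sigma\})=0$. Hence the support of $x$ is a blocking set.

Each column of $A$ shares a row of its support with at most $12$ other columns. So the support of $x$ contains a set $J$ of at least $\beta(A)/13$ columns with pairwise disjoint supports. The vector $\zeta=\sum_{j\in J}\sgn(x_j)\rho_j$ has entries in $\{-1,0,1\}$, and it satisfies $a\cdot\zeta=0$ and $w\cdot\zeta\ge|J|$.

For $0\le i\le\ell$, apply \eqref{eq:order} to $c_i-\sum_{h<i}c_h-\zeta$, whose product with $a$ is $1$. This gives
\[
w\cdot c_i>\sum_{h<i}w\cdot c_h+|J| .
\]
By induction, $w\cdot c_i>2^i|J|$. Therefore $2\|w\|_\infty\ge w\cdot c_\ell>L\beta(A)/13$.

Finally, complement all variables whose weight in the computed representation is negative. This changes the signs of their weights and shifts the threshold in every representation. So it preserves $\mu_\infty$ and $\mu_1$, and makes the computed weights nonnegative.
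\end{proof}

\begin{theorem}\label{thm:threshold}
Let $\eps>0$. Given an integer $k$ and a representation, with nonnegative weights, of a threshold function $f$ in $n$ variables, it is $\Sig$-hard to distinguish
\[
\mu_1(f)\le k\qquad\text{from}\qquad\mu_\infty(f)>n^{1-\eps}k .
\]
In particular, for each of $\mu_\infty$, $\mu_q$ and $\mu_1$, the minimum representation problem is $\Sig$-complete, and approximation within $n^{1-\eps}$ is $\Sig$-hard.
\end{theorem}

\begin{proof}
Assume $\eps<1$. Apply Theorem~\ref{thm:blocking} with $\eps/3$, followed by Lemma~\ref{lem:transfer}, and put $k=13L(s+1)\le26LN^{\eps/3}$. A true sentence gives $\mu_1(f)\le k$. A false one gives
\[
\mu_\infty(f)\ge\frac{LN^{1-\eps/3}}{26}\ge\frac{N^{1-2\eps/3}}{676}\,k .
\]
This exceeds $n^{1-\eps}k$ for large $N$, since $n=O(N)$. The last statement follows from \eqref{eq:measures}.
\end{proof}

\subsection{Cycle patterns}

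\begin{theorem}\label{thm:cycles}
Let $\eps>0$. Given $G$, $w$ and $k$, it is $\Sig$-hard to distinguish $\mu(G,w)\le k$ from $\mu^-(G,w)>m^{1-\eps}k$. This holds even if $G$ is simple, planar and strongly connected, one edge lies on all cycles, and no cycle has weight zero. In particular, the bounded realization problem is $\Sig$-complete.
\end{theorem}

\begin{proof}
Let $(v,\theta)$ represent a monotone threshold function $f$ in $d$ variables. Take vertices $q_0,\dots,q_d$, and join $q_{i-1}$ to $q_i$ by two paths of length two. Give one edge of the first path the weight $2v_i$, and give the other three edges weight zero. Add an edge from $q_d$ to $q_0$ of weight $1-2\theta$. The graph has $m=4d+1$ edges.

The cycles correspond to the points $z\in\{0,1\}^d$. Their weights $2(v\cdot z-\theta)+1$ are odd, and they are positive exactly when $f(z)=1$. Thus the pattern depends only on $f$. A nonnegative representation of least total weight shows that $\mu(G,w)\le2\mu_1(f)$.

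Conversely, suppose that $w'$ has the same negative cycles as $w$. The differences between the $w'$-weights of the parallel paths are then the weights of a representation of $f$. So $\mu_\infty(f)\le4\mu^-(G,w)$. The claim follows from Theorem~\ref{thm:threshold} with $\eps/2$, since we lose only a constant factor.
\end{proof}

The graphs in this proof have $n=\Theta(m)$. By Proposition~\ref{prop:approx}, the exponent is therefore optimal for $\mu^-$, and for $\mu$ on patterns without zero cycles, unless $\Sig=\mathrm{P}^{\mathrm{NP}}$.

\subsection{Realizations with unit weights}

The instances above have exponentially large weights. On general graphs, Hamiltonian paths can take over the role of the large numbers.

\begin{lemma}\label{lem:ham}
Given a sparse matrix $A$ with $N$ columns, one can construct in polynomial time a digraph $H$ with $\nu=O(N)$ nodes and $O(N)$ edges, including distinct \emph{special} edges $e_1,\dots,e_N$, such that:
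\begin{itemize}
\item[(i)] the sets of special edges of the Hamiltonian paths of $H$ are exactly the supports of the solutions of $A$;
\item[(ii)] for every $J\subseteq[N]$, some path with $\nu-1$ nodes has exactly the special edges $e_j$ with $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Write each equation of $Ay=0$ as a conjunction of at most $32$ clauses, and add a new literal $y_0$ to every clause. The resulting formula is satisfied exactly when $y_0=1$ or $Ay=0$. We apply the usual reduction to Hamiltonian paths \cite[Section~7.5]{Sipser} in its linear-size form, which we recall.

For each variable $y_j$, take a row of nodes in which consecutive nodes are joined in both directions. The row consists of a left end, a separator, then a pair of nodes and a separator for each clause containing $y_j$, and finally a right end. Add nodes $q_0,\dots,q_{N+1}$, with edges from $q_j$ to both ends of row $j$ and from both ends to $q_{j+1}$. Each clause gets a node. Each pair gets a detour through the node of its clause, from left to right for a positive literal and from right to left for a negative one.

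A Hamiltonian path runs from $q_0$ to $q_{N+1}$ and passes straight through every separator. If it leaves a pair for the clause node, then the other node of the pair must be entered from that clause node. So the path traverses every row from end to end. Let $e_j$ be the edge from $q_j$ to the left end of row $j$, and read its use as $y_j=1$. All clause nodes can be visited exactly when this assignment satisfies the formula.

Obtain $H$ by subdividing the edge from $q_0$ to the right end of row $0$. The Hamiltonian paths of $H$ correspond to those with $y_0=0$, which gives (i). The former Hamiltonian paths with $y_0=1$ miss only the new node, which gives (ii).
\end{proof}

\begin{theorem}\label{thm:unit}
Let $\eps>0$. Given a simple strongly connected digraph $G$ and weights with $\|w\|_\infty\le m$, it is $\Sig$-hard to distinguish $\mu(G,w)\le1$ from $\mu(G,w)>m^{1-\eps}$. In particular, the bounded realization problem is $\Sig$-complete for $k=1$ and weights written in unary.
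\end{theorem}

\begin{proof}
Assume $\eps<1$. Take $A$ and $s$ from Theorem~\ref{thm:blocking} with $\eps/4$, and take $H$ from Lemma~\ref{lem:ham}. Let $H'$ be the disjoint union of $H$ and a directed path $R$ on $\nu$ nodes.

\emph{The graph.} We first build a digraph $G_0$ with a size $a(e)$ on each edge. Sizes are zero unless stated otherwise.
\begin{itemize}
\item Each node $v$ of $H'$ becomes an edge $v^-\to v^+$ of size $1$.
\item Each special edge $(v,v')$ becomes an edge $v^+\to v'^-$, which we still call special. Every other edge $e=(v,v')$ becomes a path $v^+\to p_e\to v'^-$.
\item There are two more vertices $h$ and $h'$, with edges from $h'$ to all $v^-$ and $p_e$, and from all $v^+$ and $p_e$ to $h$.
\item There are three parallel edges $g_0,g_1,g_\nu$ from $h$ to $h'$, where $g_i$ has size $-i$.
\end{itemize}
The graph $G_0$ is strongly connected. For a blocking set $X$, let $w_X$ be $(|X|+1)a$, increased by $1$ on the special edges $e_j$ with $j\in X$.

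The pattern of $w_X$ does not depend on $X$. Indeed, a cycle of nonzero size has the sign of its size, and a cycle of size zero without special edges has weight zero. Consider a cycle of size zero with a special edge. It contains the two edges of size $1$ next to that edge. So it must use $g_\nu$ and follow a Hamiltonian path of $H$. By (i), its special edges meet $X$, and its weight is positive.

\emph{The lower bound.} Let $w'$ be any realization of this pattern, and put $u=w'(g_0)-w'(g_1)$. We claim that $u>\beta(A)$.

For a path $P$ in $H'$ from $v$ to $v'$, let $C_i(P)$ be the cycle that goes from $h'$ to $v^-$, follows $P$ to $v'^+$, and returns through $h$ and $g_i$. A cycle through $g_0$ with exactly one edge of size $1$ has $w'$-weight $u$, since it becomes a zero cycle when $g_0$ is replaced by $g_1$. In particular, $w'(C_0(v))=u$ for every node $v$.

For an edge $e$ of $H'$, put $x_e=w'(C_0(e))-2u$. Suppose that $e=(v,v')$ is not special, and consider the following cycles through $g_0$:
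\[
(h',v^-,v^+,p_e,h),\qquad(h',p_e,v'^-,v'^+,h),\qquad(h',p_e,h).
\]
Their weights are $u$, $u$ and $0$. As a vector, $C_0(e)$ is the sum of the first two minus the third. Hence $x_e=0$.

Now let $P$ be a path with $j\ge2$ nodes. As a vector, $C_0(P)$ is the sum of $C_0(e)$ over its edges minus the sum of $C_0(v)$ over its interior nodes. So $w'(C_0(P))=ju+x(P)$. The cycle $C_\nu(R)$ has weight zero, and therefore $w'(g_\nu)-w'(g_0)=-\nu u$. We conclude that
\[
w'(C_\nu(P))=(j-\nu)u+x(P).
\]

Let $J=\{i\in[N]: x_{e_i}>0\}$. By (i), each nonzero solution comes from a Hamiltonian path $P$ of $H$. The cycle $C_\nu(P)$ is positive, so $x(P)>0$. Thus $J$ is a blocking set. Next take the path $P$ given by (ii) for $J$. The cycle $C_\nu(P)$ has size $-1$, so it is negative, and $u>x(P)\ge|J|\ge\beta(A)$. This proves the claim.

\emph{Subdividing.} Obtain $G$ by replacing each edge $e$ of $G_0$ by a path with $(s+1)\max(1,|a(e)|)$ edges. Then $G$ is simple and $m=O(Ns)$. Define $w$ by spreading $w_{[N]}$ as evenly as possible over these paths, so that $\|w\|_\infty\le N+1\le m$.

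If the sentence is true, there is a blocking set $X$ with $|X|\le s$, and $w_X$ can be spread using only $-1$, $0$ and $1$. On the other hand, summing any realization on $G$ along the paths gives a realization on $G_0$. The edges $g_0$ and $g_1$ became paths with $s+1$ edges each, so the claim yields $\mu(G,w)>\beta(A)/(2s+2)$. For a false sentence this is at least $N^{1-\eps/2}/4$. That exceeds $m^{1-\eps}$ for large $N$, because $m=O(N^{1+\eps/4})$.
\end{proof}

\section{Discussion and further thoughts}\label{sec:discussion}

Threshold functions and cycle patterns behave differently when the input is small. If the weights of a threshold function are given in unary, then only polynomially bounded candidates need to be considered, and dynamic programming tests each of them for equivalence. The minimum representation problem is then in NP. So the large numbers in Theorem~\ref{thm:threshold} are necessary unless the hierarchy collapses, while Theorem~\ref{thm:unit} shows that cycle patterns do not need them.

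Our bounds do not match when zero cycles have to be preserved exactly. The hardness results apply, but the rounding in Proposition~\ref{prop:approx} can destroy the equations, and the hardness may extend beyond the factor $m$. This case does not arise for the winning regions of mean payoff games, where only the negative cycles matter.

Finally, the results concern the search for small weights. They do not bound the running time of any algorithm for the games themselves, and they leave open the question from~\cite{LMS} about small integer points in the leaves of a linear decision tree.

\end{document}
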